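# Full Synchronization of Hamiltonian Fields Through Finitely Many Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nonlinear Klein-Gordon fields on a circle can be fully synchronized, in the energy norm, by diffusive coupling of finitely many variables. On a static background, mutual coupling of two variables suffices, at any coupling strength and up to any prescribed energy. One-way coupling succeeds when finitely many Fourier modes are added. In an exponentially expanding universe one drifting variable suffices for all initial data, while no finite set of fixed bounded averages does. Full synchronization is therefore compatible with Liouville's theorem and does not require internal coherence.

---

Synchronization through a few coupled variables is well established for chaotic ODEs [1] and dissipative PDEs [2,3], and it underlies data assimilation by nudging [4]. In those PDEs, dissipation makes the small scales follow the large ones. Duane [5] asked what survives for a Hamiltonian field. He coupled the long waves of two Klein-Gordon fields and found numerically that their oscillons mostly coincide in position, though not in amplitude. He argued that Liouville's theorem rules out full synchronization, and proposed that a restricted coupling synchronizes two systems if and only if each is internally coherent. Titi and Victor [6] later proved that no finite set of Fourier modes determines the solutions of the KdV or Euler equations. Here we prove that, for Duane's model, a different finite set of variables gives full synchronization, with or without oscillons.

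Earlier positive results for nonlinear waves use internal damping [7,8], boundary feedback with a restriction on the Lipschitz constant of the nonlinearity [9], or damping or observation on a whole open set, which involves infinitely many variables [10,11]. A recent filter for Hamiltonian PDEs uses finitely many sensors and has error bounds in terms of a reduced-space approximation error [12]. For *linear* conservative systems it is classical that bounded finite-rank feedback can give strong decay [13], that the decay is never uniform [14], and that it can be quantified by observability in a weak norm [15]. The difficulty in the nonlinear problem is that the difference of two fields sees a large time-dependent potential, which can feed it energy indefinitely.

The model of [5], with period normalized to $2\pi$, is
$$\phi_{tt}+H\phi_t-e^{-2Ht}\phi_{xx}+V'(\phi)=F. \tag{1}$$
Unless otherwise stated we assume
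$$V\in C^3,\qquad V(0)=V'(0)=0,\qquad V''\ge m^2>0. \tag{2}$$
Both potentials in [5], $V=\phi^2/2\mp\phi^4/4+\phi^6/6$, satisfy (2) with $m^2=11/20$. The upper sign supports oscillons.

Let $p=\phi_t+H\phi/2$, and let $K$ be a nonnegative symmetric operator of finite rank on $L^2$. Two copies of (1) are coupled by
$$F^A=-F^B=\tfrac12K(p^B-p^A)\ \ \text{(mutual)},\qquad F^A=0,\ \ F^B=K(p^A-p^B)\ \ \text{(one-way)}. \tag{3}$$
In either case $w=\phi^B-\phi^A$ obeys
$$w_{tt}+Hw_t-e^{-2Ht}w_{xx}+qw=-K\big(w_t+\tfrac H2w\big),\qquad q=\int_0^1V''(\phi^A+sw)\,ds. \tag{4}$$
*Full synchronization* means that, as $t\to\infty$,
$$\Delta(t)^2=\int\big[e^{Ht}(w_t^2+w^2)+e^{-Ht}w_x^2\big]dx\to0 .$$
The weights are those of the Hamiltonian, so the redshift of the two fields does not count as synchronization.

We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_s$ for the Sobolev norm of order $s$, and $\langle n\rangle=(1+n^2)^{1/2}$. Put
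$$\|(f,g)\|_X^2=\|f\|_1^2+\|g\|^2,\qquad \|(f,g)\|_Y^2=\|f\|_{1/3}^2+\|g\|_{-2/3}^2 .$$
Solutions have $(\phi,\phi_t)$ continuous in $X$. Energy identities extend to them by the usual approximation.

For $H=0$ the two coupled variables are weighted averages to the right and left of a point:
$$Lf=(\ell_+f,\ell_-f),\qquad \ell_\pm f=\int_0^\infty\beta(x)f(\pm x)\,dx,\qquad \beta(x)=x^{-1/3}e^{-\lambda x}. \tag{5}$$
Here $f$ is extended periodically. Both functionals are bounded on $L^2$.

The exponent is chosen so that $L^*L$ damps wavenumber $n$ at a rate of order $n^{-4/3}$. The nonlinearity supplies energy at a rate $O(\|w\|_{1/4}^2)$, which at wavenumber $n$ is a fraction $n^{-3/2}$ of the energy. Damping should therefore win at small scales, and the proofs make this comparison exact.

If the two energies sum to at most $E$, then $|\phi^{A,B}|\le\rho$, where $\rho^2=E\,(2/m+1/(\pi m^2))$. Let $Q=\max_{|r|\le\rho}V''(r)$.

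**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $H=0$, $\lambda\ge C_0Q/m$ and $c>0$. Under mutual coupling with $K=cL^*L$, every pair of fields with initial total energy at most $E$ synchronizes fully, and $\int_0^\infty\|w\|_{1/3}^2\,dt<\infty$.*

The proof uses three lemmas. The first says how much of a wave the two variables detect.

**Lemma 1.** *Let $z$ have zero spatial mean and solve $z_{tt}-z_{xx}=h$ on a time interval $I$ of length $2\pi$. Each of $\sup_I\|(z,z_t)\|_Y$ and $\|Lz_t\|_{L^2(I)}$ is at most $C(\lambda)$ times the sum of the other and $\|h\|_{L^2(I;L^2)}$.*

*Proof.* We have $\ell_\pm\cos nx=C_n$ and $\ell_\pm\sin nx=\pm S_n$, where
$$C_n+iS_n=\Gamma(\tfrac23)(\lambda^2+n^2)^{-1/3}\exp\big(\tfrac{2i}3\arctan\tfrac n\lambda\big). \tag{6}$$
For $n\ge1$ both $C_n$ and $S_n$ are comparable to $n^{-2/3}$. If $h=0$, write $z=\sum_{n\ge1}(\alpha_n\cos nx+\gamma_n\sin nx)$, with $\alpha_n,\gamma_n$ oscillating at frequency $n$. Orthogonality in time gives
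$$\int_I|Lz_t|^2dt=2\pi\sum_n\big[C_n^2(\dot\alpha_n^2+n^2\alpha_n^2)+S_n^2(\dot\gamma_n^2+n^2\gamma_n^2)\big],$$
which is comparable to $\|(z,z_t)\|_Y^2$. For general $h$, subtract the Duhamel integral, whose $X$ norm is at most $C\|h\|_{L^2(I;L^2)}$. ∎

The second lemma shows that no persistent difference escapes detection. It treats $x$ as the evolution variable, a standard device in one-dimensional control theory [16].

**Lemma 2.** *Let $m^2\le q(t,x)\le Q$ and $\lambda\ge C_0Q/m$. If $w\in L^\infty(\mathbb R;L^2)$ solves $w_{tt}-w_{xx}+qw=0$ and $Lw$ is constant in time, then $w=0$.*

*Proof.* Extend $w$ periodically and rescale $(t,x)$ so that $\lambda=1$. In the new units $m\le\sqrt Q\le Q/m\le1/C_0\le1/2$. Put $h=qw$, $f=w(\cdot,0)$ and $g=w_x(\cdot,0)$. D'Alembert's formula reads
$$w(t,x)=\frac{f(t+x)+f(t-x)}2+\frac12\int_{t-x}^{t+x}g+\frac12\int_0^x\!\!\int_{t-x+y}^{t+x-y}h(s,y)\,ds\,dy. \tag{7}$$
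To begin with we mollify $w$ and $h$ in time, so that (7) holds with $f$ and $g$ bounded.

Let $\beta_1(x)=\int_x^\infty\beta$. Applying $\ell_+\pm\ell_-$ to (7) shows that
$$\beta(|\cdot|)*f+R_++R_-\qquad\text{and}\qquad\beta_1(|\cdot|)*g+R_+-R_-$$
are constant, where
$$R_\pm(t)=\frac12\int_0^\infty\!\!\int_{\mathbb R}\beta_1(y+|s|)\,h(t-s,\pm y)\,ds\,dy .$$
The two convolution kernels have Fourier transforms $2C_\tau$ and $2S_\tau/\tau$, given by (6) with real $\tau$ in place of $n$. These are smooth and positive. The reciprocals of $2(1+\tau^2)C_\tau$ and $2(1+\tau^2)S_\tau/\tau$ are symbols of orders $-4/3$ and $-1/3$. By dyadic decomposition they are Fourier transforms of functions $k_0,k_1\in L^1$. Hence
$$f=\text{const}-k_0*(1-\partial_t^2)(R_++R_-),\qquad g=\text{const}-k_1*(1-\partial_t^2)(R_+-R_-). \tag{8}$$
The right sides are controlled by the identity
$$(1-\partial_s^2)\beta_1(y+|s|)=(\beta_1+\beta')(y+|s|)+2\beta(y)\delta(s). \tag{9}$$

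All these kernels decay exponentially, $\beta$ is in $L^2$, and $\|\beta'(\cdot+|s|)\|_{L^2(0,\infty)}=O(|s|^{-5/6})$. Cauchy-Schwarz in $y$ thus bounds $(1-\partial_t^2)R_\pm$ by a multiple of $\sup_t\|h\|$. We may therefore remove the mollification. Equations (7) and (8) persist with bounded continuous $f,g$, so $w$ is bounded and continuous.

Set $M(x)=\sup_t|w(t,x)|$ and $J=\int_{\mathbb R}\beta(|x|)M(x)\,dx$. Since $\beta_1\le\beta$ and $\beta$ decreases, the measure (9) has total variation at most $6\beta(y)$. With $\operatorname{osc}=\sup-\inf$, (8) gives
$$\operatorname{osc}f+\operatorname{osc}g\le CQJ, \tag{10}$$
where $C$ is absolute.

Positivity of $q$ controls the constants in (8). We have $qr\ge G(r):=\min(m^2r,Qr)$, and $G$ is increasing and Lipschitz. For $x\ge0$, the function $\underline w(x)=\inf_tw(t,x)$ satisfies
$$\underline w(x)\ge\inf f+x\inf g+\int_0^x(x-y)\,G(\underline w(y))\,dy .$$
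By Gronwall's inequality it dominates the solution of $r''=G(r)$ with $r(0)=\inf f$ and $r'(0)=\inf g$. Solving this piecewise linear equation shows that $r\to+\infty$ if $r'(0)+\gamma(r(0))>0$, where $\gamma(r)=\min(mr,\sqrt Q\,r)$. But $w$ is bounded. Applying this also to $w(t,-x)$, we get
$$\inf g+\gamma(\inf f)\le0,\qquad-\sup g+\gamma(\inf f)\le0 .$$
Their sum gives $\inf f\le\operatorname{osc}g/(2m)$. Together with the same statements for $-w$, they yield
$$\|f\|_\infty\le\operatorname{osc}f+\frac{\operatorname{osc}g}{2m},\qquad\|g\|_\infty\le\operatorname{osc}g+\sqrt Q\,\|f\|_\infty .$$

Finally, (7), Gronwall's inequality and $Q\le1/4$ give $M(x)\le(\|f\|_\infty+\|g\|_\infty)e^{|x|/2}$. With (10) this implies $J\le C'(Q/m)J$ for an absolute $C'$. Taking $C_0>C'$ forces $J=0$. ∎

The third lemma prevents the energy of the difference from escaping to ever smaller scales. Write $I_j=[2\pi j,2\pi(j+1)]$ and $Y_j=\sup_{I_j}\|(w,w_t)\|_Y$.

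**Lemma 3.** *Let $w_{tt}-w_{xx}+qw=L^*a+r$ for $t\ge0$, where $(q,q_t)$ is bounded in $X$, $a\in L^2(0,\infty;\mathbb R^2)$, and $r$ contains only wavenumbers $|n|\le N$. If $\sum Y_j^2<\infty$, then $\|(w,w_t)\|_X\to0$.*

*Proof.* For $M>N$, let $\chi$ be the Fourier multiplier that equals $0$ for $|n|\le M$, equals $1$ for $|n|\ge2M$, and is linear in between. Put $T_M=\langle\chi w_t,w_t\rangle+\langle\chi w_x,w_x\rangle$. Then
$$\frac d{dt}\big(T_M+\langle\chi w,qw\rangle\big)=2a\cdot L\chi w_t+\langle\chi w,q_tw\rangle+\langle[q,\chi]w,w_t\rangle .$$
We bound each term uniformly in $M$.

Lemma 1, applied to $\chi w$, gives $\|L\chi w_t\|_{L^2(I_j)}\le C(Y_j+\|a\|_{L^2(I_j)})$. The Sobolev inequality $\|w\|_{L^4}\le C\|w\|_{1/4}$ bounds both $\langle\chi w,q_tw\rangle$ and $\langle\chi w,qw\rangle$ by $CY_j^2$ on $I_j$.

For the commutator, note that $|\chi_n-\chi_k|\le C|n-k|/\langle n\rangle$. For $|n|\le4M$ this follows from the Lipschitz bound. For $|n|>4M$ the left side vanishes unless $|k|<|n|/2$. As a map from Sobolev order $1/3$ to order $2/3$, $[q,\chi]$ therefore has matrix entries bounded by
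$$C\langle n\rangle^{-1/3}\langle k\rangle^{-1/3}|n-k|\,|q_{n-k}| .$$
Its squared Hilbert-Schmidt norm is at most $C\|q\|_1^2\sum\langle n\rangle^{-4/3}$. So the last term is also at most $CY_j^2$.

It follows that, for $t\ge2\pi j_0$,
$$T_M(t)\le T_M(2\pi j_0)+C\sum_{j\ge j_0}\big(Y_j^2+\|a\|_{L^2(I_j)}^2\big).$$
Choose $j_0$ and then $M$ to make the right side as small as desired. The finitely many modes $|n|<2M$ tend to zero because $Y_j\to0$. ∎

*Proof of Theorem 1.* The total energy has derivative $-\frac c2|Lw_t|^2$. Thus the solution is global, $m^2\le q\le Q$, and $(w,w_t)$ and $(q,q_t)$ are bounded in $X$. Also, the numbers $d_j=\|Lw_t\|_{L^2(I_j)}$ are square summable.

Apply Lemma 1 to $w-\bar w$, where $\bar w$ is the spatial mean. Bound $|\bar w|+|\bar w_t|$ on $I_j$ by the $L^2(I_j)$ norms of $\bar w$ and $\bar w_{tt}$. With (4) this gives
$$Y_j\le C\big(d_j+\|w\|_{L^2(I_j;L^2)}\big). \tag{11}$$

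We claim that there is an integer $k\ge1$ such that
$$Y_j\le\tfrac12\max_{|i-j|\le k}Y_i+k\max_{|i-j|\le k}d_i\qquad\text{for all }j\ge k. \tag{12}$$
The argument is of compactness-uniqueness type (cf. [10]). Suppose that for each $k$ some $j$ violates (12). Shift time by $2\pi j$ and divide $w$ by $Y_j$. The resulting functions have $Y_0=1$, and have $Y_i\le2$ and $d_i\le1/k$ for $|i|\le k$.

By the Arzelà-Ascoli theorem, a subsequence converges in $L^2$, locally uniformly in time. The shifted potentials may be taken to converge weak-$*$ in $L^\infty$. The limit satisfies the hypotheses of Lemma 2, so it vanishes. Then (11) gives $Y_0\to0$, a contradiction.

Iterating (12) gives
$$Y_j\le2^{-\lfloor j/k\rfloor}\sup_iY_i+k\sum_{l\ge1}2^{1-l}\max_{i\ge0,\ |i-j|\le lk}d_i .$$
As a sequence in $j$, the last maximum has $\ell^2$ norm at most $(2lk+1)^{1/2}\|d\|_{\ell^2}$. Hence $\sum Y_j^2<\infty$, and Lemma 3 applies. ∎

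If system $A$ is "truth" and $B$ is a model, the coupling must be one-way, and the total energy is no longer monotone. We then add the standard nudging [4] of the modes $|n|\le N$. With $P$ the projection on these modes and $H=0$, the model is
$$\phi^B_t=v-\mu P(\phi^B-\phi^A),\qquad v_t=\phi^B_{xx}-V'(\phi^B)-(\mu P+cL^*L)(v-\phi^A_t). \tag{13}$$
Convexity is now unnecessary, so the sine-Gordon and double-well potentials are included.

**Theorem 2.** *In place of (2), assume $V\in C^3$ and $V''\ge-\kappa$, with $\kappa\ge0$. Fix $c,\lambda,R>0$. There is $\mu_0$, and for each $\mu\ge\mu_0$ an $N_0$, such that the following holds for $N\ge N_0$. Let $\phi^A$ solve (1) with $H=0$, $F=0$ and $\sup_t\|(\phi^A,\phi_t^A)\|_X\le R$. Then every solution of (13) with $\|(\phi^B,v)(0)\|_X\le R$ is global and synchronizes fully with $\phi^A$. With $u=v-\phi^A_t$,*
$$\sup_{t\ge0}\|(w,u)\|_X^2+\int_0^\infty\|w\|_{1/3}^2\,dt\le C\|(w,u)(0)\|_X^2 . \tag{14}$$

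For potentials satisfying (2), the bound on $\phi^A$ follows from energy conservation.

*Proof.* Let $P'=1-P$. We use a relative energy of the kind introduced in [17]:
$$\mathcal E=\tfrac12\|u\|^2+\tfrac12\|w_x\|^2+\int\big[V(\phi^B)-V(\phi^A)-V'(\phi^A)w\big]dx+\tfrac{\kappa+2}2\|Pw\|^2 .$$
If $N^2\ge2\kappa+1$, then $\mathcal E\ge\frac14\|(w,u)\|_X^2$. Also $\mathcal E(0)\le C\|(w,u)(0)\|_X^2\le E_0$, where $C$ and $E_0>0$ depend only on $R$, $V$ and $\kappa$. From (13),
$$\begin{aligned}\dot{\mathcal E}={}&-c|Lu|^2-\mu\big(\|Pu\|^2+\|Pw_x\|^2+(\kappa+2)\|Pw\|^2+\langle qw,Pw\rangle\big)\\&+(\kappa+2)\langle Pw,Pu\rangle+\int\big[V'(\phi^B)-V'(\phi^A)-V''(\phi^A)w\big]\phi^A_t\,dx .\end{aligned}$$

As long as $\mathcal E\le2E_0$, we have $|q|\le Q_1$, and the last integral is at most $C\|\phi_t^A\|\,\|w\|_{L^4}^2\le\Lambda\|w\|_{1/4}^2$. The constants $Q_1$ and $\Lambda$ do not depend on $\mu$ or $N$. Moreover,
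$$\langle qw,Pw\rangle\ge-(\kappa+1)\|Pw\|^2-Q_1^2\|P'w\|^2 .$$
Take $\mu_0=\Lambda+\kappa+2$ and put $D=\|P(w,u)\|_X^2+c|Lu|^2$. Then
$$\dot{\mathcal E}\le-D+\varepsilon\|P'w\|_{1/3}^2,\qquad\varepsilon=(\Lambda+\mu Q_1^2)N^{-1/6}. \tag{15}$$
In particular $\dot{\mathcal E}\le4\varepsilon\mathcal E$. Take $N$ so large that $e^{8\pi\varepsilon}<2$. If $\mathcal E(2\pi j)\le\mathcal E(0)$, the solution then exists throughout $I_j$, with $\mathcal E\le2\mathcal E(0)$.

Apply Lemma 1 to $z=P'w$, for which $Lz_t=Lu-LPu$ and $h=-P'(qw+cL^*Lu)$. It gives
$$\sup_{I_j}\|P'(w,u)\|_Y^2\le C_1\int_{I_j}\big(D+\|P'w\|^2\big)dt,$$
with $C_1$ independent of $\mu$ and $N$. Since $\|P'w\|^2\le N^{-2/3}\|P'w\|_{1/3}^2$, for large $N$ we obtain
$$\sup_{I_j}\|P'(w,u)\|_Y^2\le2C_1\int_{I_j}D\,dt. \tag{16}$$

Increase $N$ until $4\pi C_1\varepsilon\le\frac12$. By (15) and (16), $\mathcal E$ decreases across $I_j$ by at least $\frac12\int_{I_j}D$. Induction gives global existence and $\int_0^\infty D\le2\mathcal E(0)$, and hence (14).

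The time derivative of $P(w,u)$ is bounded in $X$ by $C(\mu,N)(D^{1/2}+\|w\|)$, which is square integrable. With (16) this shows that $\sum Y_j^2<\infty$. Lemma 3 applies with $a=-cLu$ and $r=-\mu P(u+w_t)$. ∎

Expansion changes the problem, because all comoving modes approach the same frequency $\omega=(V''(0)-H^2/4)^{1/2}$. Fixed variables cannot then tell the modes apart, but a drifting variable separates them by their Doppler shifts. Moving observers have been used before in data assimilation [12,18].

**Theorem 3.** *Assume (2) and $0<H<2m$. Let the coupling (3) be either mutual or one-way, and let $c>0$.*

*(a) Let $b$ be real and smooth with no vanishing Fourier coefficient, for example $b=1/(2-\cos x)$. Let $\sigma>2\omega$ and*
$$K(t)=c\,b(\cdot-\sigma t)\,\langle b(\cdot-\sigma t),\,\cdot\,\rangle .$$
*Then every pair of finite-energy fields synchronizes fully.*

*(b) If $K=c\sum_ib_i\langle b_i,\cdot\rangle$ for finitely many fixed $b_i\in L^\infty$, then some pairs do not synchronize fully.*

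The proof needs a quantitative form of the fact that oscillons radiate through the horizon, which was studied by asymptotic methods in [19]. Extend the field periodically, let $y=e^{Ht}(x-x_0)$, and define
$$\nu(t)^2=\sup_{x_0}\int_{|y|<1/H}(\phi_t^2+\phi_y^2+\phi^2)\,dy ,$$
where $\phi_t$ is still taken at fixed $x$. Note that $\|\phi\|_\infty\le C\nu$.

**Lemma 4.** *Assume (2) and $H>0$. Given $R,\delta>0$, there are $C,\delta'>0$, independent of $t_0$, with the following property. If a solution of (1) has $\nu(t_0)\le a\le R$ and $\|F(t)\|_\infty\le ae^{-\delta(t-t_0)}$ for $t\ge t_0$, then $\nu(t)\le Cae^{-\delta'(t-t_0)}$.*

*Proof.* In this proof a dot denotes the time derivative at fixed $y$. The quantities $r_\pm=\phi_t\pm\phi_y$ satisfy
$$\dot r_\pm+(Hy\mp1)\partial_yr_\pm+Hr_\pm=F-V'(\phi),\qquad2\dot\phi=(1-Hy)r_++(1+Hy)r_- . \tag{17}$$
The energy inside the horizon is
$$E_{x_0}=\int_{-1/H}^{1/H}\big[\tfrac14(1-Hy)r_+^2+\tfrac14(1+Hy)r_-^2+V(\phi)\big]dy ,$$
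and (17) gives
$$\dot E_{x_0}=-\dot\phi(t,1/H)^2-\dot\phi(t,-1/H)^2+\int F\dot\phi\,dy. \tag{18}$$
Let $\bar E=\sup_{x_0}E_{x_0}$. The weights are bounded below on $|y|<1/(2H)$, so $\nu^2\le C\bar E$. Conversely, $\bar E\le C\nu^2$ while $\nu$ is bounded. Since $\int\dot\phi^2dy\le4E_{x_0}$, (18) shows that $\nu(t)\le Ca$ for all $t\ge t_0$.

We claim that for any $\theta,R'>0$ there is $T$ such that $\bar E(t_0+T)\le\theta\bar E(t_0)$ whenever $F=0$ and $\nu(t_0)\le R'$. The unforced system (17) is autonomous, so we measure time from $t_0$. If the claim fails, there are solutions $\phi_k$, and centers $x_0$ depending on $k$, with
$$E_{x_0}(k)>\theta a_k^2,\qquad a_k^2=\bar E(0).$$
Divide $[0,k]$ into $\lfloor\sqrt k\rfloor$ equal intervals. On one of them, with midpoint $t_k$, the energy lost in (18) is $o(a_k^2)$.

The functions $\phi_k(t+t_k,y)/a_k$ and their first derivatives are bounded in $L^2(dy)$, so these functions are uniformly Hölder continuous. A subsequence converges locally uniformly on $\mathbb R\times[-1/H,1/H]$ to a bounded, uniformly continuous $\Phi$, and $\Phi(t,1/H)$ is constant. In the static coordinates $Hy=\tanh H\xi$, $\tau=t+H^{-1}\log\cosh H\xi$, the limit solves
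$$\Phi_{\xi\xi}-\Phi_{\tau\tau}=\operatorname{sech}^2(H\xi)\,f(\Phi).$$
Here $f$ is a subsequential limit of $V'(a_k\,\cdot)/a_k$. It is locally Lipschitz and satisfies $rf(r)\ge m^2r^2$.

For fixed $s$, let $z=\Phi(\tau+s,\xi)-\Phi(\tau,\xi)$ and $M(\xi)=\sup_\tau|z|$. Then $M\to0$ as $\xi\to+\infty$. Subtract from $z$ its Duhamel integral taken from $\xi=+\infty$. What remains is a free wave that tends to zero uniformly in $\tau$ as $\xi\to+\infty$, and so vanishes. Therefore
$$M(\xi)\le C\int_\xi^\infty(\xi'-\xi)\operatorname{sech}^2(H\xi')M(\xi')\,d\xi',$$
and Gronwall's inequality gives $M=0$. So $\Phi$ is static, and $(\Phi^2)_{\xi\xi}\ge2m^2\operatorname{sech}^2(H\xi)\Phi^2$. A bounded convex function on $\mathbb R$ is constant, so $\Phi=0$.

Now integrate (17) along characteristics from $t_k-S$ to $t_k$, with $S$ fixed. Backward characteristics stay in $|y|\le1/H$, and their separations contract by $e^{-HS}$. The initial term thus has $L^2(dy)$ norm at most $Ce^{-HS/2}a_k$. The source term is $o(a_k)$ because $\Phi=0$. Since $S$ is arbitrary, $E_{x_0}(t_k)=o(a_k^2)$. This contradicts $E_{x_0}(t_k)\ge E_{x_0}(k)$ and proves the claim.

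For general $F$, compare $\phi$ on $[t,t+T]$ with the unforced solution that has the same data at time $t$. Their difference solves a linear equation with a bounded potential. Identity (18) for a quadratic $V$, with the remaining potential term treated as a force, and Gronwall's inequality bound its $\nu$ norm by $C\sup\|F\|_\infty$. Taking $\theta$ small, we get
$$\nu(t+T)\le\tfrac12\nu(t)+Cae^{-\delta(t-t_0)} .$$
Iteration proves the lemma. ∎

*Proof of Theorem 3.* The function $U=V-H^2\phi^2/8$ is uniformly convex, so $\phi U'\ge U\ge0$. For each field, the quantity
$$W=\tfrac12\|p\|^2+\tfrac12e^{-2Ht}\|\phi_x\|^2+\int U\,dx$$
satisfies
$$\frac{dW}{dt}=-\tfrac H2\|p\|^2-\tfrac{3H}2e^{-2Ht}\|\phi_x\|^2-\tfrac H2\int\phi U'\,dx+\langle F,p\rangle\le-\tfrac H2W+\langle F,p\rangle .$$
For mutual coupling the two work terms have a nonpositive sum. For one-way coupling, $\langle F^B,p^B\rangle\le\frac14\langle Kp^A,p^A\rangle\le CW^A$. In both cases the solutions are global and
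$$(W^A+W^B)(t)\le Ce^{-H(t-t_0)/4}(W^A+W^B)(t_0).$$
Since $K$ is bounded from $L^2$ to $L^\infty$, Lemma 4 applies to both fields. Hence
$$\eta(t):=\|q-V''(0)\|_\infty\le Cae^{-\delta'(t-t_0)}, \tag{19}$$
where $a$ bounds $\nu$ and $W^{1/2}$ for both fields at time $t_0$. The constants are uniform for bounded $a$.

The rescaled difference $\psi=e^{Ht/2}w$ solves
$$\psi_{tt}+\omega^2\psi-e^{-2Ht}\psi_{xx}+K\psi_t=-(q-V''(0))\psi. \tag{20}$$
The norm $\mathcal N=(\|\psi_t\|^2+\omega^2\|\psi\|^2+e^{-2Ht}\|\psi_x\|^2)^{1/2}$ is uniformly equivalent to $\Delta$. It is nonincreasing when the right side of (20) is absent. By (19) and Gronwall's inequality, $\mathcal N$ is bounded and the right side belongs to $L^1(0,\infty;L^2)$.

(a) Suppose a contractive linear evolution sends every state to zero, from every initial time. By Duhamel's formula and dominated convergence, it still does so when an integrable force is added. We may therefore drop the right side of (20) and, by density, take smooth data.

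As $b$ is smooth, $\partial_x^2K\psi_t$ is bounded in $L^2$. The energy estimate for $\psi_{xx}$ then gives $\|\psi_{xx}\|\le C(1+t)$. So $e^{-Ht}\|\psi_x\|\to0$, and $e^{-2Ht}\psi_{xx}$ is another integrable force, which may also be dropped. In terms of $Z(t,x)=(\psi_t+i\omega\psi)(t,x+\sigma t)$, what remains is
$$Z_t=\sigma Z_x+i\omega Z-c\,b\,\langle b,\operatorname{Re}Z\rangle,\qquad\frac d{dt}\|Z\|^2=-2c\langle b,\operatorname{Re}Z\rangle^2 .$$

We conclude by the classical invariance argument (cf. [13]). For smooth data $\|Z_t\|$ is nonincreasing, so $\|Z_x\|$ is bounded and the orbit is precompact in $L^2$. On its limit set $\|Z\|$ is constant, so the damping term vanishes. The Fourier coefficients of any limit point thus satisfy
$$\operatorname{Re}\sum_n\overline{b_n}\,Z_n\,e^{i(\omega+\sigma n)t}=0\qquad(t\ge0).$$
The series converges absolutely. The frequencies $\pm(\omega+\sigma n)$ are distinct because $0<2\omega<\sigma$. Hence every $Z_n$ vanishes, and $Z\to0$. Density extends this to all $L^2$ data.

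(b) Choose a real trigonometric polynomial $f$ with $\|f\|=1$ that is orthogonal to all the $b_i$. At a late time $t_0$ prescribe
$$\phi^A=\phi^A_t=\phi^B=0,\qquad\phi^B_t=e^{-Ht_0/2}f .$$
The standard energy estimate extends this solution back to $t=0$. In (19) we have $a=O(e^{-Ht_0/2})$. For large $t_0$, therefore, $\mathcal N\le2$ on $[t_0,\infty)$.

The coupling drops out of the equation for $\zeta=\langle f,\psi_t\rangle+i\omega\langle f,\psi\rangle$, and (20) gives
$$|\zeta'-i\omega\zeta|\le C(e^{-2Ht}+\eta),\qquad\zeta(t_0)=1 .$$
For large $t_0$ it follows that $|\zeta|\ge1/2$ at all later times. ∎

None of the three theorems distinguishes between the two potentials of [5]. They also cover the free field $V=m^2\phi^2/2$, whose Fourier modes evolve independently. Internal coherence is thus not necessary for synchronization through finitely many variables.

The free field also shows that the number two in Theorem 1 cannot be lowered for the class (2). Any single fixed variable annihilates some combination of $\cos x$ and $\sin x$, and the corresponding standing wave is never damped.

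The conclusion of [5] that Fourier modes alone are insufficient remains correct, by the periodicity argument of [6]. Let $H=0$ and let $V$ be even. A field with $\phi(x+\pi/n)=-\phi(x)$ keeps this symmetry and has no modes below $n$. A coupling confined to those modes cannot distinguish it from zero. Theorem 2 shows that two further variables remove every such obstruction.

The results have three limitations. First, they concern one space dimension. Second, $\lambda$ in Theorem 1 and $\mu,N$ in Theorem 2 are chosen in terms of a bound on the data. Third, Theorem 3 describes times beyond the oscillon lifetimes, so it does not explain the earlier coincidence of positions observed in [5].

There is no conflict with Liouville's theorem. The variables (5) involve every wavenumber, so the finite contraction rate $\operatorname{tr}K$ is shared among all modes, and no volume-preserving set of uncoupled modes is left. What is lost is uniformity, as in the linear theory [14]. In Theorem 1, the pair $\phi^A=0$, $\phi^B=\epsilon n^{-1}\sin nt\cos nx$ solves the coupled equations up to an $L^2$ residual $O(n^{-2/3})$. For the exact solution with the same data, $\Delta(T)/\Delta(0)\to1$ as $n\to\infty$ at each fixed $T$. Every pair synchronizes, but differences at small scales can take arbitrarily long to disappear.

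---

[1] L.M. Pecora and T.L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] L. Kocarev, Z. Tasev, and U. Parlitz, Phys. Rev. Lett. **79**, 51 (1997).

[3] G.S. Duane and J.J. Tribbia, J. Atmos. Sci. **61**, 2149 (2004).

[4] A. Azouani, E. Olson, and E.S. Titi, J. Nonlinear Sci. **24**, 277 (2014).

[5] G.S. Duane, *Synchronization of Extended Systems From Internal Coherence*, arXiv:0812.0460.

[6] E.S. Titi and C. Victor, arXiv:2411.08273.

[7] I. Chueshov, arXiv:1508.01406.

[8] V.K. Kalantarov and E.S. Titi, arXiv:1501.00556.

[9] E. Fridman and M. Terushkin, Automatica **63**, 1 (2016).

[10] R. Joly and C. Laurent, arXiv:1205.2459; arXiv:1901.06169.

[11] C. Laurent and C. Loyola, arXiv:2407.02866.

[12] O. Mula, C. Pagliantini, and F. Vismara, arXiv:2609.35647.

[13] C.D. Benchimol, SIAM J. Control Optim. **16**, 373 (1978).

[14] D.L. Russell, J. Differential Equations **19**, 344 (1975); J.S. Gibson, SIAM J. Control Optim. **18**, 311 (1980).

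[15] K. Ammari and M. Tucsnak, ESAIM Control Optim. Calc. Var. **6**, 361 (2001).

[16] E. Zuazua, Ann. Inst. H. Poincaré Anal. Non Linéaire **10**, 109 (1993).

[17] C.M. Dafermos, Arch. Rational Mech. Anal. **70**, 167 (1979).

[18] A. Larios and C. Victor, arXiv:1812.01686; A. Biswas, Z. Bradshaw, and M. Jolly, arXiv:2210.11282.

[19] E. Farhi, N. Graham, A.H. Guth, N. Iqbal, R.R. Rosales, and N. Stamatopoulos, Phys. Rev. D **77**, 085019 (2008).
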